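\documentclass[11pt,3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{\textbf{Enumeration of Trapezoidal Words by Euclid's Algorithm}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite binary word is trapezoidal if, for each $k$, it has no more than $k+1$ distinct factors of length $k$. Bucci, De Luca and Fici counted these words by combining D'Alessandro's structure theorem with the enumerations of Sturmian words and of central words. We give a short proof of their formula that starts from the definition and uses none of these results. The second difference of the counting function is a sum of weights attached to words, and these weights are unchanged by a substitution that performs one step of Euclid's algorithm. The two sums in the formula then come from the pairs of integers with greatest common divisor $1$ and $2$. The Lipatov--Mignosi formula for Sturmian words follows from the same argument.
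\end{abstract}

\begin{keyword}
Trapezoidal words, Sturmian words, special factors, Euclid's algorithm, enumerative formula.
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

An infinite word with exactly $k+1$ factors of each length $k$ is called Sturmian. Its finite factors, the finite Sturmian words, inherit the upper bound $k+1$, but other words, such as $aabb$, satisfy it too. The finite words satisfying this bound are called \emph{trapezoidal}. Their study goes back to de Luca \cite{Del99} and D'Alessandro \cite{Dal02}.

Bucci, De Luca and Fici \cite[Theorem 3.2]{BDF13} proved that the number of trapezoidal words of length $n$ over $\{a,b\}$ is $S(n)+T(n)$, where
\begin{equation}\label{eq:ST}
S(n)=1+\sum_{i=1}^{n}(n-i+1)\phi(i),\qquad
T(n)=\sum_{i=0}^{\lfloor (n-4)/2\rfloor}2(n-2i-3)\phi(i+2),
\end{equation}
and $\phi$ is Euler's totient function. Their proof treats the two terms separately. The first counts Sturmian words, by a theorem of Lipatov \cite{Lip82} and Mignosi \cite{Mig91} (see \cite{BePo93,MaSa12} for geometric proofs). For the second, they attach a central word to each non-Sturmian word through its shortest unbalanced pair of factors. They then apply D'Alessandro's factorization of non-Sturmian trapezoidal words into two periodic pieces \cite{Dal02}, and the enumeration of central words \cite{DelMi94}.

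Here we count all trapezoidal words at once, and the proof invokes no earlier result on words. It makes no use of balance, periods, palindromes or central words. It consists of a characterization by forbidden factors, a substitution lemma, and one application of inclusion--exclusion.

The tools themselves are classical. The weight that computes second differences is Cassaigne's bilateral multiplicity \cite{Ca97}, and generating bispecial words from finitely many initial ones by a substitution is a standard method \cite{Ca97,Kl12}. Bispecial words are used to count Sturmian words in \cite{DelMi94,CHT02}. Our map $\psi_a$ is the Sturmian morphism $a\mapsto a$, $b\mapsto ab$, with a final $a$ appended; B\'edaride, Domenjoud, Jamet and R\'emy \cite{BDJR10} use it to obtain recurrences for balanced words (see also \cite{He04}). What we add is the observation that these tools apply directly to trapezoidal words, so that no structure theorem is needed.

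Two further works are close to ours. Heinis \cite{He01} described the bi-infinite binary words having $k+c$ factors of every large length $k$, and for $c=1$ he counted their factors exactly. These factors are trapezoidal, and his result appears to anticipate the formula.\footnote{We rely on the abstract of \cite{He01} for this description; our comparison of proofs is with \cite{BDF13}.} D'Aniello and De Luca \cite{DADL19} used D'Alessandro's theorem to determine the words whose four two-sided extensions are all trapezoidal. The same words arise in our count (Remark \ref{rem:central}).

In Section \ref{sec:trap} we characterize trapezoidal words and prove the substitution lemma. In Section \ref{sec:formula} we derive the formula (Theorem \ref{theor:enum}) and its Sturmian counterpart (Corollary \ref{cor:sturm}). Section \ref{sec:conc} contains final comments.

\section{Trapezoidal words and strong factors}\label{sec:trap}

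All words are finite and over $\Sigma=\{a,b\}$. We write $\epsilon$ for the empty word, $|w|$ for the length of $w$, $|w|_a$ for its number of $a$'s, and $f_w(k)$ for its number of distinct factors of length $k$. A word \emph{avoids} $u$ if $u$ is not one of its factors. The bracket $[P]$ equals $1$ if the statement $P$ holds, and $0$ otherwise.

\begin{definition}
A word $w$ is \emph{trapezoidal} if $f_w(k)\le k+1$ for all $k\ge 0$. A factor $u$ of a word $w$ is \emph{right special} if $ua$ and $ub$ occur in $w$. It is \emph{strong} (short for strong bispecial) if $aua$, $aub$, $bua$ and $bub$ all occur in $w$.
\end{definition}

The next characterization is essentially known \cite{Del99,Dal02,BDF13}. We prove it to keep the argument self-contained.

\begin{proposition}\label{prop:trap}
For a word $w$, the following are equivalent:
\begin{enumerate}
\item $w$ is trapezoidal;
\item $w$ has no strong factor;
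\item $w$ has at most one right special factor of each length.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$. Suppose that $u$ is strong in $w$, and let $v$ be the shortest prefix of $w$ in which $u$ is strong. Then $v$ ends with $xuy$ for some letters $x,y$, and $uy$ also occurs earlier in $v$, preceded by the letter other than $x$. Hence every factor of $v$ of length $k\le |u|+1$ has an occurrence followed by a letter. For these $k$, the difference $f_v(k+1)-f_v(k)$ is therefore the number of right special factors of $v$ of length $k$. This is at least $1$ for $k\le|u|$ (take a suffix of $u$), and at least $2$ for $k=|u|+1$ (take $au$ and $bu$). Thus $f_w(|u|+2)\ge f_v(|u|+2)\ge |u|+4$, and $w$ is not trapezoidal.

$(2)\Rightarrow(3)$. If $u$ is the longest common suffix of two distinct right special factors of equal length, then $au$ and $bu$ are right special, so $u$ is strong.

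$(3)\Rightarrow(1)$. We have $f_w(0)=1$ and $f_w(k+1)\le f_w(k)+1$ for all $k$.
\end{proof}

\begin{remark}
The other definitions used in \cite{BDF13} give the same class. For $w\ne\epsilon$, let $r(k)$ count the right special factors of length $k$, let $R$ be the least $k$ with $r(k)=0$, and let $K$ be the length of the shortest unrepeated suffix. Then
\[f_w(k+1)-f_w(k)=r(k)-[k\ge K]\qquad(0\le k\le |w|).\]
Summing gives $\sum_k r(k)=|w|-K$, so (3) is equivalent to $|w|=R+K$. Under (3) the increments are $[k<R]-[k\ge K]$, which is the trapezoidal shape of the graph of $f_w$. This shape in turn implies (1).
\end{remark}

We now introduce the substitution.

\begin{definition}
Put $\hat a=\epsilon$ and $\hat b=b$. For a word $v=v_1\cdots v_n$ with $v_i\in\Sigma$, let
\[\psi_a(v)=a\,\hat v_1\,a\,\hat v_2\,a\cdots a\,\hat v_n\,a .\]
The map $\psi_b$ is defined by exchanging the roles of $a$ and $b$.
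\end{definition}

For instance, $\psi_a(\epsilon)=a$, $\psi_a(ab)=aaba$ and $\psi_a(aabb)=aaababa$. Reading the gaps between consecutive $a$'s shows that $\psi_a$ is a bijection from $\Sigma^*$ onto the set of words that begin and end with $a$ and avoid $bb$.

\begin{lemma}\label{lem:subst}
Let $v,w\in\Sigma^*$.
\begin{enumerate}
\item If $w$ avoids $bb$ and begins (resp.~ends) with $b$, then $w$ is trapezoidal if and only if $aw$ (resp.~$wa$) is.
\item For $x,y\in\{\epsilon,a,b\}$, the word $x\psi_a(v)y$ is trapezoidal if and only if $xvy$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
We use condition (2) of Proposition \ref{prop:trap}. If $u$ is strong in a word avoiding $bb$, then $bub$ avoids $bb$. So $u$ is non-empty, begins and ends with $a$, and lies in the image of $\psi_a$.

(1) Let $w$ begin with $b$, and let $u$ be strong in $aw$. The words $aua$, $aub$, $bua$, $bub$ have second letter $a$, so they are not prefixes of $aw$ and must occur in $w$. Hence $w$ and $aw$ have the same strong factors. The other case is symmetric.

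(2) Let $n=|v|$, and number the $a$'s of $\psi_a(v)$ from $0$ to $n$. The $a$ numbered $i$ is preceded by the letter $v_i$ if $i>0$, and followed by the letter $v_{i+1}$ if $i<n$. The factor running from it to the $a$ numbered $j\ge i$ is $\psi_a(v_{i+1}\cdots v_j)$. Therefore, for any word $z$ and letters $c,d$,
\[c\,\psi_a(z)\,d\ \text{ occurs in }\psi_a(v)\iff czd\ \text{ occurs in }v.\]
Every strong factor of $\psi_a(v)$ has the form $\psi_a(z)$, so $\psi_a(v)$ is trapezoidal if and only if $v$ is. Now apply this to $xvy$ in place of $v$. The word $\psi_a(xvy)$ is $x\psi_a(v)y$, with an extra $a$ on the left if $x=b$ and on the right if $y=b$. By (1), these extra letters do not affect being trapezoidal.
\end{proof}

\section{The enumerative formula}\label{sec:formula}

Following Cassaigne \cite{Ca97}, for any set of words $L$ and any word $w$ we put
\[m_L(w)=\sum_{x,y\in\{\epsilon,a,b\}}(-1)^{|xy|}\,[xwy\in L].\]
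We write simply $m(w)$ when $L$ is the set of trapezoidal words. Let $t(n)$ be the number of trapezoidal words of length $n$. Grouping the terms according to the lengths of $x$ and $y$ gives
\begin{equation}\label{eq:second}
t(n)-2t(n-1)+t(n-2)=\sum_{w\in\Sigma^{n-2}}m(w)\qquad(n\ge2).
\end{equation}

The next lemma determines $m$. Note that the image of $\psi_a$, the image of $\psi_b$ and the set $\{\epsilon,ab,ba\}$ are pairwise disjoint.

\begin{lemma}\label{lem:m}
For every word $w$,
\[m(w)=\begin{cases}
m(v)&\text{if $w=\psi_a(v)$ or $w=\psi_b(v)$,}\\
1&\text{if $w\in\{\epsilon,ab,ba\}$,}\\
0&\text{otherwise.}
\end{cases}\]
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the sets of trapezoidal words avoiding $bb$ and $aa$, respectively. Their intersection $C$ is the set of all alternating words, since these have at most two factors of each length. A trapezoidal word containing both $aa$ and $bb$ must avoid $ba$ or $ab$, so it belongs to
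\[D=\{a^ib^j : i,j\ge2\}\qquad\text{or}\qquad E=\{b^ia^j : i,j\ge2\}.\]
Conversely, each word of $D\cup E$ is trapezoidal, because its right special factors are powers of its first letter. By inclusion--exclusion,
\begin{equation}\label{eq:incl}
m=m_A+m_B-m_C+m_D+m_E.
\end{equation}

\emph{The sets $A$ and $B$.} If $w=\psi_a(v)$, all nine words $xwy$ avoid $bb$, so $m_A(w)=m(v)$ by Lemma \ref{lem:subst}(2). Any other $w$ is empty, contains $bb$, or begins or ends with $b$, and we claim that $m_A(w)=0$. Indeed, $m_A(\epsilon)=3-4+1=0$. If $w$ contains $bb$, all terms vanish. If $w$ begins with $b$, then for each $y$ we have $bwy\notin A$, while $[awy\in A]=[wy\in A]$ by Lemma \ref{lem:subst}(1); so the terms cancel. The case where $w$ ends with $b$ is symmetric. Exchanging the letters, $m_B(\psi_b(v))=m(v)$, and $m_B$ vanishes outside the image of $\psi_b$.

\emph{The set $C$.} We have $m_C(\epsilon)=2-4+1=-1$. A non-empty $w\in C$ has exactly one left, one right and one two-sided extension in $C$, so $m_C(w)=1-2+1=0$. For $w\notin C$ all terms vanish.

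\emph{The sets $D$ and $E$.} All terms of $m_D(w)$ vanish unless $w=a^ib^j$ with $i,j\ge1$. In that case only $x\in\{\epsilon,a\}$ and $y\in\{\epsilon,b\}$ can contribute, and
\[m_D(w)=(1-[i\ge2])(1-[j\ge2]).\]
Thus $m_D(w)=[w=ab]$ for all $w$, and likewise $m_E(w)=[w=ba]$.

Substituting these values into \eqref{eq:incl} proves the lemma.
\end{proof}

\begin{theorem}\label{theor:enum}
For every $n\ge0$,
\[t(n)=1+\sum_{i=1}^{n}(n-i+1)\phi(i)+\sum_{i=0}^{\lfloor (n-4)/2\rfloor}2(n-2i-3)\phi(i+2).\]
\end{theorem}

\begin{proof}
Call $(|w|_a+1,|w|_b+1)$ the \emph{type} of $w$. For $p,q\ge1$, let $\mu(p,q)$ be the sum of $m(w)$ over the words of type $(p,q)$. If $v$ has type $(p,q)$, then $\psi_a(v)$ has type $(p+q,q)$ and $\psi_b(v)$ has type $(p,p+q)$. The word $\epsilon$ has type $(1,1)$, while $ab$ and $ba$ have type $(2,2)$. So Lemma \ref{lem:m} gives
\[\mu(p,q)=\begin{cases}
\mu(p-q,q)&\text{if }p>q,\\
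\mu(p,q-p)&\text{if }p<q,\\
[p=1]+2\,[p=2]&\text{if }p=q.
\end{cases}\]
This is Euclid's algorithm, whence
\[\mu(p,q)=[\gcd(p,q)=1]+2\,[\gcd(p,q)=2].\]
Since $\gcd(p,k-p)=\gcd(p,k)$, equation \eqref{eq:second} yields, for $k\ge2$,
\[t(k)-2t(k-1)+t(k-2)=\sum_{p=1}^{k-1}\mu(p,k-p)=
\begin{cases}
\phi(k)+2\phi(k/2)&\text{if $k$ is even and $k\ge4$,}\\
\phi(k)&\text{otherwise.}
\end{cases}\]
Summing twice from $t(0)=1$ and $t(1)=2$, we get
\[t(n)=1+n+\sum_{k=2}^{n}(n-k+1)\phi(k)+\sum_{\substack{4\le k\le n\\ k\text{ even}}}2(n-k+1)\phi(k/2).\]
It remains to absorb $n$ into the first sum as its term $k=1$, and to put $k=2i+4$ in the second.
\end{proof}

\begin{example}
Table \ref{table:m} lists the words of length at most $4$ with $m(w)=1$. All other words of these lengths have $m(w)=0$.
\end{example}

\begin{table}[ht]
\centering
\begin{small}
\begin{tabular}{c l l c c}
$n$ & obtained from $\epsilon$ & obtained from $ab$ or $ba$ & second difference & $t(n)$\\
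\hline
2 & $\epsilon$ & & 1 & 4\\
3 & $a,\ b$ & & 2 & 8\\
4 & $aa,\ bb$ & $ab,\ ba$ & 4 & 16\\
5 & $aaa,\ aba,\ bab,\ bbb$ & & 4 & 28\\
6 & $aaaa,\ bbbb$ & $aaba,\ abaa,\ babb,\ bbab$ & 6 & 46\\
\hline
\end{tabular}
\end{small}
\caption{The words of length $n-2$ that contribute to \eqref{eq:second}, generated by $\psi_a$ and $\psi_b$.}\label{table:m}
\end{table}

The argument also explains the two terms in \eqref{eq:ST} separately. For this purpose only, we quote a standard fact: a finite word is Sturmian if and only if there is no $u$ such that $aua$ and $bub$ both occur in it \cite[Propositions 2.1.3 and 2.1.17]{Lo02}.

\begin{corollary}\label{cor:sturm}
There are $S(n)$ Sturmian words and $T(n)$ non-Sturmian trapezoidal words of length $n$.
\end{corollary}

\begin{proof}
The proof of Lemma \ref{lem:subst} is unchanged if a strong factor is only required to have the extensions $aua$ and $bub$. So that lemma holds with ``Sturmian'' in place of ``trapezoidal''. Alternating words are Sturmian, and words containing both $aa$ and $bb$ are not. Hence \eqref{eq:incl} loses the terms $m_D$ and $m_E$, and Lemma \ref{lem:m} holds with $\{\epsilon\}$ in place of $\{\epsilon,ab,ba\}$. The proof of Theorem \ref{theor:enum} now gives $\mu(p,q)=[\gcd(p,q)=1]$ and the total $S(n)$. Sturmian words are trapezoidal by Proposition \ref{prop:trap}, so the second count follows by subtraction.
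\end{proof}

\begin{remark}\label{rem:central}
We have $m(w)=1$ exactly when $awa$, $awb$, $bwa$ and $bwb$ are all trapezoidal. Indeed, this property gives $m(w)=4-4+1$. Conversely, it holds for $\epsilon$, $ab$ and $ba$, and is preserved by $\psi_a$ and $\psi_b$ by Lemma \ref{lem:subst}. D'Aniello and De Luca \cite{DADL19} proved that the words with this property are the central words and the semicentral words of \cite{BDF13}.
\end{remark}

\section{Conclusions}\label{sec:conc}

Both sums in the formula for trapezoidal words come from a single recurrence. Euclid's algorithm ends at $(1,1)$ for the Sturmian term and at $(2,2)$ for the other, and the only non-Sturmian words that have to be examined are $a^ib^j$ and $b^ia^j$.

Neither \eqref{eq:second} nor the additivity used in \eqref{eq:incl} requires any hypothesis on the sets involved. One may therefore ask whether a similar decomposition counts the generalized trapezoidal words of Glen and Lev\'e \cite{GlLe14} over larger alphabets.

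\end{document}
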